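# POSITIVE BRAIDS AND THE ZEROS AND SPAN OF THE JONES POLYNOMIAL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using a norm on Temperley–Lieb modules that is not increased by adding a crossing, we bound the Kauffman bracket of a semiadequate diagram independently of its number of crossings. We deduce that there is a fixed punctured disc around $0$ in which no Jones polynomial of a closed positive braid vanishes, whatever its length and number of strands. Consequently, only finitely many braid positive knots have a Jones polynomial of given span.

Both results extend to positive diagrams in which each Seifert circle has a bounded number of neighbors. We also treat all colored Jones polynomials, and approximate the Jones polynomial inside the disc in polynomial time.

*Keywords:* positive knots, positive braids, semiadequate diagrams, Jones polynomial, span, zeros, Casson invariant.

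**Contents**

1. Introduction
2. Semiadequate diagrams and state sums
3. An inequality for the bracket
4. Zeros of the Jones polynomial
5. The span on positive and braid positive knots
6. Further applications
7. Questions on positive knots

## 1. Introduction

The span of the Jones polynomial $V$ of an alternating knot equals its crossing number [Ka, Mu, Th]. In particular, only finitely many alternating knots have a given span. For positive knots, Stoimenow [S1] proved the inequality $v_2(K)\ge c(K)/4$, and concluded that only finitely many of them share the *whole* polynomial. The span is harder to control. The torus knot $T_{p,p+1}$ has crossing number $p^2-1$ but span $2p-1$, so most of its state sum cancels.

Whether $V$ takes only finitely many values of a given span is a problem of Stoimenow recorded in [Oh]. Finiteness results are known for knots of bounded weak genus [S2] and for pretzel links [DM]. Neither covers the braid positive knots, a class which includes the Lorenz knots and the algebraic knots.

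We approach the span through the zeros of $V$. These were studied for many families (see [WW, CK]), and for links in general they are dense in the plane [JZDT]. For alternating links $V$ is a specialization of the Tutte polynomial, so Sokal's bounds [So] give zero-free regions. Positive braids are usually far from alternating. Nevertheless, we will prove in §4 that for **every** closed positive braid $L$,
$$V_L(t)\ne0\qquad\text{for }\ 0<|t|\le10^{-5}.$$
In §5 we combine this with Stoimenow's inequality and obtain, for every non-trivial braid positive knot $K$,
$$\operatorname{span}V_K\ \ge\ \tfrac1{11}\log_{10}c(K).$$
Thus only finitely many braid positive knots have a given span. No restriction is made on genus or strand number. The constants are not optimized.

The zero-free disc exists for every $A$-adequate diagram, and so for every positive one. Its radius is of order $1/d$, where $d$ is the largest number of neighbors of a state circle. We show that this order is optimal up to a factor $\log d$. Finiteness for given span follows for positive knots with any fixed bound on $d$. We do not settle it for positive knots without such a bound.

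The main step is the inequality of §3. It bounds the normalized bracket of a diagram with $n$ state circles by $8^n$ on a fixed complex disc, however many crossings the diagram has. The passage from there to zeros uses the polymer method of statistical mechanics [GK, Do], as in Sokal's work. In §6 we consider colored Jones polynomials and approximation, and in §7 we list some questions.

**Notation.** We write $c(K)$ for the crossing number of a knot and $v_2(K)$ for its Casson invariant. The span of a Laurent polynomial is the difference of its extreme degrees. The positive trefoil has $V=t+t^3-t^4$. A knot is *braid positive* if it is the closure of a positive braid. Diagrams lie in $S^2$.

## 2. Semiadequate diagrams and state sums

**Definition 2.1.** A *picture* is a finite system of disjoint circles in $S^2$, together with finitely many disjoint arcs, called *chords*. A chord meets the circles only at its ends, and joins two *different* circles. The *graph* of a picture is the simple graph whose vertices are the circles, two being adjacent if some chord joins them. Its maximal degree is the *valence* of the picture.

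Apply the $A$-splicing to all crossings of a link diagram $D$, and record each crossing by a chord. If the result is a picture, then $D$ is called *$A$-adequate* [LT], and we speak of the graph and valence of $D$. Positive diagrams are $A$-adequate, the circles being the Seifert circles. The graph of a closed positive braid is a subgraph of a path.

Consider a picture with $n$ circles. For a set $H$ of chords, let $o(H)$ be the number of circles after surgery along $H$. Put
$$x=A^{-2},\qquad t=x^2,\qquad \delta=-x-x^{-1},$$
and define
$$Z=\sum_H x^{|H|}\delta^{\,o(H)-n}.$$
Each surgery either merges two circles or splits one. In whatever order they are performed, the number of merges is $e(H)=\frac12(|H|+n-o(H))$. Therefore
$$Z=\sum_H(-1)^{|H|}\,t^{e(H)}\,(1+t)^{o(H)-n}.\tag{1}$$
So $Z$ is holomorphic for $|t|<1$. The first surgery is always a merge, and hence $Z(0)=1$.

If the picture comes from a diagram $D$ with $c$ crossings and writhe $w$, then the unreduced Kauffman bracket is $\langle D\rangle=A^c\delta^nZ$. Kauffman's formula $V=(-A)^{-3w}\langle D\rangle/\delta$ [Ka] becomes
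$$V=\pm\,t^{(3w-c)/4-(n-1)/2}\,F,\qquad F:=(1+t)^{n-1}Z.\tag{2}$$
By (1), $F$ is an integer polynomial with
$$F(0)=1,\qquad \deg F=\operatorname{span}V\le n+c.$$

We will need two properties of pictures.

**Lemma 2.1.** The graph of a picture with $n\ge1$ circles has at most $3(n-1)$ edges.

**Proof.** The circles divide $S^2$ into $n+1$ regions. The chords in a region with $k$ boundary circles define a simple planar graph on $k$ vertices, which has at most $3(k-1)$ edges. The sum of $k-1$ over all regions is $2n-(n+1)=n-1$. $\Box$

The second property is that a picture can be swept out by a growing disc which enters each circle only once.

Let $B\subset S^2$ be a disc whose boundary is transverse to the circles and avoids the chords. Assume that each circle meets $B$ in the empty set, in one arc, or in the whole circle. The complementary disc $B'$ then contains closed circles and arcs, and each chord in $B'$ joins two different ones. Call a disc *empty* if its interior avoids the picture. The following moves enlarge $B$ and preserve our assumption.

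* **Birth.** A closed circle in $B'$ can be reached from $\partial B$ by a path avoiding the rest of the picture. Add a thin neighborhood of this path to $B$.
* **Death.** An arc in $B'$ carries no chord ends and cuts off an empty disc from $B'$. Add a neighborhood of this disc.
* **Crossing.** A chord and end segments of two arcs cut off an empty disc from $B'$, and these segments carry no other chord ends. Add a neighborhood of this disc.

**Lemma 2.2.** Starting from an empty disc $B$, a picture with $n$ circles can be absorbed into $B$ by $n$ births, $n$ deaths and some crossing moves.

This is essentially Kálmán's presentation of adequate diagrams as Legendrian fronts [Kl], which extends work of Tanaka and Ng. We give a direct proof of the form we need.

**Proof.** Each circle is born and dies at most once, and each chord is absorbed at most once. So it suffices to show that some move is possible as long as $B'$ meets the picture.

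*Step 1. The case that $B'$ contains no closed circles.* Assume that no move is possible. Let $\alpha$ be an arc, $p$ one of its ends, and $E$ one of the two discs into which $\alpha$ cuts $B'$. Call a chord in $E$ *ready at $p$* if it would give a crossing move using an end segment of $\alpha$ at $p$, were the chords on the other side of $\alpha$ erased. We claim:

$(*)$ If $E$ contains an arc other than $\alpha$, then it contains a chord ready at $p$.

We use induction on the number of arcs in $E$. Let $R$ be the region of $E$ adjacent to $\alpha$ in the complement of the arcs. Let $\alpha=\alpha_0,\alpha_1,\dots,\alpha_k$ be the arcs in $\partial R$ in cyclic order, where $p$ is the end of $\alpha_0$ facing $\alpha_1$.

For $i\ge1$ the arc $\alpha_i$ carries a chord end, and *from either end of $\alpha_i$, the first chord met lies in $R$*. Indeed, if there is no arc on the far side of $\alpha_i$, then there is no chord there, and $\alpha_i$ has a chord in $R$ because no death is possible. Otherwise, by induction, the far side contains a chord ready at the chosen end. It must be preceded by a chord in $R$, because no crossing move is possible.

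Choose a chord in $R$ joining $\alpha_i$ to $\alpha_j$ with $j-i>0$ minimal. If $j>i+1$, then a chord in $R$ starting on $\alpha_{i+1}$ would end on one of $\alpha_i,\dots,\alpha_j$, contradicting minimality. So $j=i+1$.

Among the chords joining $\alpha_i$ and $\alpha_{i+1}$, take the one nearest to the interval of $\partial B$ leading from $\alpha_i$ to $\alpha_{i+1}$. It cuts off an empty disc. By the italicized statement, it would give a crossing move if $i\ge1$. Hence $i=0$, and the chord is ready at $p$. This proves $(*)$.

Now take any arc $\alpha$ and an end $p$. If $\alpha$ is the only arc, a death is possible. Otherwise apply $(*)$ to each side of $\alpha$ containing an arc; a side without arcs has no chords. The ready chord nearest to $p$ gives a crossing move. In both cases we have a contradiction.

*Step 2. The general case.* Suppose that no birth is possible. Then $B'$ contains an arc. Erase the closed circles in $B'$ and the chords ending on them. Step 1 gives a move, with empty disc $E$.

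No erased chord ends on the arc or segments used by this move. Otherwise we could run from $\partial B$ alongside that arc or segment up to the first such chord, and follow the chord to a closed circle, obtaining a birth. Thus any erased part of the picture inside $E$ is disjoint from $\partial E$. If there were such a part, one of its circles would again give a birth. So the move is possible in the original picture. $\Box$

## 3. An inequality for the bracket

The sum (1) has $2^c$ terms, and estimating them one by one gives a bound exponential in $c$. Our goal in this section is a bound that does not involve $c$.

A *matching* is a system of $m\ge 0$ disjoint arcs in a disc, joining $2m$ given boundary points, taken up to isotopy. The arcs divide the disc into *faces*. The *degree* of a face is the number of arcs in its boundary.

**Definition 3.1.** The *weight* of a non-empty matching $y$ is
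$$W(y)=\prod_{\text{faces }\Phi}(\deg\Phi)^{-2},$$
and the empty matching has weight $1$. For a complex linear combination $\varphi=\sum_y\varphi(y)\,y$ of matchings on the same points, put
$$\|\varphi\|=\max_y\frac{|\varphi(y)|}{W(y)}.$$

We use three linear maps. The map $\mathrm{cup}$ inserts two adjacent new points $p,q$, joined by a small arc. We write $\mathrm{cup}(y)=y^+$. The map $\mathrm{cap}$ connects two adjacent points $p,q$, replacing a closed loop by the factor $\delta$. Finally,
$$T=\mathrm{id}+x\cdot\mathrm{cup}\circ\mathrm{cap}.$$

**Lemma 3.1.** Let $y$ be a matching, and let $y_1,\dots,y_k$ be the matchings other than $y^+$ which $\mathrm{cap}$ sends to $y$. Then
$$\tfrac14W(y)\le W(y^+)\le W(y),\qquad \sum_{i=1}^kW(y_i)\le7\,W(y^+).$$

**Proof.** If $y$ is empty, then $k=0$ and both weights are $1$. Otherwise let $\Phi$ be the face of $y$ at which $p,q$ are inserted. The $y_i$ are obtained by pulling one of the arcs of $\partial\Phi$ to the boundary and cutting it there. So $k=\deg\Phi$. Inserting a small arc raises this degree by one and creates a face of degree $1$. Hence
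$$W(y^+)=\frac{k^2}{(k+1)^2}\,W(y),$$
which gives the first assertion.

Number the arcs of $\partial\Phi$ in order, starting at the place of insertion. Cutting the $i$-th one replaces $\Phi$ by two faces of degrees $i$ and $k+1-i$. The degree of the face on the other side of that arc increases, and the remaining degrees do not change. Thus
$$\frac{W(y_i)}{W(y^+)}\le\Bigl(\frac{k+1}{i(k+1-i)}\Bigr)^2=\Bigl(\frac1i+\frac1{k+1-i}\Bigr)^2\le\frac2{i^2}+\frac2{(k+1-i)^2}.$$
The sum over $i$ is at most $4\pi^2/6<7$. $\Box$

**Lemma 3.2.** For $0<|x|\le\frac18$, the operator norms satisfy
$$\|\mathrm{cup}\|\le4,\qquad\|\mathrm{cap}\|\le2|\delta|,\qquad\|T\|\le1.$$

**Proof.** The first inequality is contained in lemma 3.1. Next,
$$(\mathrm{cap}\,\varphi)(y)=\delta\,\varphi(y^+)+\sum_i\varphi(y_i).$$
So $\|\mathrm{cap}\|\le|\delta|+7\le2|\delta|$, since $|\delta|\ge8-\frac18$.

The map $T$ changes only the coefficients of the matchings $y^+$. As $1+x\delta=-x^2$, we have
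$$(T\varphi)(y^+)=-x^2\varphi(y^+)+x\sum_i\varphi(y_i).$$
The modulus of this is at most $(|x|^2+7|x|)\,W(y^+)\|\varphi\|$, and $|x|^2+7|x|\le\frac{57}{64}$. $\Box$

Putting the lemmas together, we obtain

**Theorem 3.1.** For any picture with $n$ circles,
$$|Z(t)|\le8^n\qquad\text{for }|t|\le\tfrac1{64}.$$

**Proof.** We may assume $t\ne0$. Sweep out the picture as in lemma 2.2. To the disc $B$ assign the sum, over all sets $H$ of chords in $B$, of $x^{|H|}$ times the result of surgery along $H$, with closed loops replaced by $\delta$. This is a linear combination of matchings.

A birth, a death and a crossing move change it by $\mathrm{cup}$, $\mathrm{cap}$ and $T$ respectively. It starts as $1$ and ends as $\delta^nZ$. By lemma 3.2, $|\delta^nZ|\le4^n(2|\delta|)^n$. $\Box$

## 4. Zeros of the Jones polynomial

We now turn the upper bound into a lower bound, by applying it to all subpictures.

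Fix a picture of valence at most $d$, where $d\ge1$, and put
$$\rho=\begin{cases}10^{-5}&\text{if its graph is a subgraph of a path,}\\[1mm] (2\cdot10^6\,d)^{-1}&\text{otherwise.}\end{cases}\tag{3}$$
We refer to the first alternative as the *path case*.

For a set $S$ of circles, let $Z_S$ be the state sum of the picture formed by $S$ and all chords between its members. In particular $Z_\varnothing=1$. For $|U|\ge2$, let $a_U$ be the part of the sum $Z_U$ coming from those $H$ which connect all circles of $U$. It vanishes unless $U$ is connected in the graph.

The summand of $H$ is multiplicative over the groups of circles connected by $H$. Hence
$$Z_S=\sum a_{U_1}\cdots a_{U_r},\tag{4}$$
summed over all unordered families of disjoint subsets of $S$ with at least two elements each. Thus for $v\in S$,
$$Z_S=Z_{S\setminus v}+\sum_{v\in U\subset S,\ |U|\ge2}a_U\,Z_{S\setminus U}.\tag{5}$$

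**Lemma 4.1.** If $|U|=k+1$ and $|t|\le\frac1{64}$, then
$$|a_U|\le8\,(13824\,|t|)^k.$$
In the path case, $13824$ can be replaced by $1024$.

**Proof.** For a set $E$ of edges of the graph on $U$, let $Z_{U,E}$ be the state sum of the picture with circles $U$ and the chords belonging to edges in $E$. By inclusion–exclusion,
$$a_U=\sum_{E\text{ connecting }U}\ \sum_{E'\subset E}(-1)^{|E\setminus E'|}Z_{U,E'}.$$
By lemma 2.1 there are at most $3^{3k}$ terms. In the path case there are at most $2^k$. By theorem 3.1, each has modulus at most $8^{k+1}$. So on the disc $|t|\le\frac1{64}$ we have $|a_U|\le8\cdot216^k$, and $|a_U|\le8\cdot16^k$ in the path case.

If $H$ connects $U$, we may begin the surgeries with $k$ merges along a spanning tree. So $e(H)\ge k$, and by (1) the function $a_U/t^k$ is holomorphic in the disc. Apply the maximum principle to it. $\Box$

**Theorem 4.1.** Let $L$ have an $A$-adequate diagram with $n$ circles and valence at most $d$, and let $\rho$ be as in (3). Then
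$$2^{-n}\le|Z(t)|\le(3/2)^n\qquad\text{for }|t|\le\rho.$$
Hence $V_L$ has no zeros in $0<|t|\le\rho$. In particular, the Jones polynomial of a closed positive braid has no zeros in $0<|t|\le10^{-5}$.

**Proof.** Fix $|t|\le\rho$. We show by induction on $|S|$ that $Z_S\ne0$ and
$$\Bigl|\frac{Z_S}{Z_{S\setminus v}}-1\Bigr|\le\frac12\qquad\text{for all }v\in S.\tag{6}$$
The theorem then follows by adding the circles one at a time and using (2).

If $v\in U\subset S$ and $|U|=k+1$, the induction hypothesis gives $|Z_{S\setminus U}/Z_{S\setminus v}|\le2^k$.

There are at most $(4d)^k$ connected sets $U$ of this size containing $v$. Indeed, each is the image of a plane rooted tree with $k$ edges. There are at most $4^k$ such trees, and each maps to the graph in at most $d^k$ ways with the root sent to $v$.

By (5) and lemma 4.1, the left side of (6) is therefore at most
$$8\sum_{k\ge1}q^k,\qquad q=8d\cdot13824\,|t|.$$
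For $|t|\le(2\cdot10^6d)^{-1}$ we have $q<\frac1{17}$, and the sum is less than $\frac12$.

In the path case there are at most $k+1$ connected sets $U$. The bound becomes
$$8\sum_{k\ge1}(k+1)q^k=8\bigl((1-q)^{-2}-1\bigr),\qquad q=2048\,|t|\le0.02048,$$
which is again less than $\frac12$. This proves (6), and with it $Z_S\neq0$. $\Box$

Some dependence on the valence is necessary.

**Example 4.1.** Consider the positive pretzel link $P(2,\dots,2)$ with $d$ antiparallel columns. Its picture has two circles joined by $d$ paths of length two, so its valence is $d$.

Each path contributes $\delta+2x$ in the states where it does not connect the two circles, and $x^2$ in the state where it does. If $j\ge1$ paths connect them, $j$ circles result. So
$$\delta^{d+2}Z=(\delta^2-1)(\delta+2x)^d+(\delta+2x+x^2\delta)^d,$$
that is,
$$(1+t)F=(1+t+t^2)(1-t)^d+t\,(1+t^2)^d.$$
This vanishes when
$$d\log\frac{1+t^2}{1-t}+\log t-\log(1+t+t^2)-\pi i=0.$$
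Put $t=(\log d+z)/d$ with $|z|\le\frac12\log d$. The left side is then $z+O(\log\log d)$. By Rouché's theorem, for large $d$ there is a zero of $V$ with $0<|t|\le 3\log d/(2d)$. So the radius in theorem 4.1 is optimal up to a factor of order $\log d$.

## 5. The span on positive and braid positive knots

Write $\|V\|_1$ for the sum of the absolute values of the coefficients of $V$.

**Lemma 5.1.** In the situation of theorem 4.1, if $s=\operatorname{span}V_L$, then
$$\|V_L\|_1\le(1+1/\rho)^s.$$

**Proof.** We have $F=\prod_{i=1}^s(1-t/t_i)$, where all $|t_i|>\rho$. Expand the product. $\Box$

Recall that for every knot (see [Jo, §12])
$$V(1)=1,\qquad V'(1)=0,\qquad V''(1)=-6v_2.\tag{7}$$

**Corollary 5.1.** Knots with $A$-adequate diagrams of bounded valence have only finitely many Jones polynomials of given span. The same holds for links, up to powers of $t^{1/2}$.

**Proof.** Lemma 5.1 leaves finitely many integer polynomials $F$. For knots, the first two equalities in (7) determine $V$ from $F$. $\Box$

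To pass from polynomials to knots, we use [S1, theorem 6.1]: *if $K$ has a reduced positive diagram with $c$ crossings, then $v_2(K)\ge c/4$.*

**Theorem 5.1.** Let $K$ be a non-trivial knot with a positive diagram of valence at most $d$. Then
$$\operatorname{span}V_K\ \ge\ \frac{\log c(K)}{2\log(10^7d)}.$$
If $K$ is braid positive, then
$$\operatorname{span}V_K\ \ge\ \tfrac1{11}\log_{10}c(K).$$

**Proof.** Put $s=\operatorname{span}V_K$ and $\Lambda=(1+1/\rho)^s$. As the diagram is positive, (2) reads $t^{-g}V=\pm F$. Here $g=(c-n+1)/2\ge1$ is the genus of its canonical Seifert surface.

By (7), the first two derivatives of $t^{-g}V$ at $1$ are $-g$ and $g(g+1)-6v_2$. So $s\ge1$, and lemma 5.1 gives
$$g\le s\Lambda,\qquad|g(g+1)-6v_2|\le s^2\Lambda.$$
Hence $6v_2\le3s^2\Lambda^2$. Every positive knot has a reduced positive diagram, so
$$c(K)\le4v_2\le2s^2(1+1/\rho)^{2s}.$$
The right side is at most $(10^7d)^{2s}$, and at most $10^{11s}$ when $\rho=10^{-5}$. $\Box$

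**Corollary 5.2.** Only finitely many braid positive knots have a Jones polynomial of given span. The same holds for knots with positive diagrams of bounded valence. $\Box$

**Remark 5.1.** The valence may also grow slowly. By theorem 5.1, the span tends to infinity along any sequence of distinct knots $K$ having positive diagrams of valence $c(K)^{o(1)}$.

## 6. Further applications

Let $D^m$ be the blackboard $m$-parallel of a knot diagram $D$, with $D^0$ empty. Up to a monomial, the unreduced Jones polynomial colored by the $(N+1)$-dimensional representation is
$$J_N=\sum_{0\le j\le N/2}(-1)^j\binom{N-j}{j}\,\langle D^{N-2j}\rangle$$
(see [Li, chapter 13]). Since our radius does not depend on the number of circles, one disc serves for all colors.

**Theorem 6.1.** Let $K$ be a knot with an $A$-adequate diagram $D$ of valence at most $d$. Then no $J_N$, $N\ge1$, vanishes for $0<|t|\le(2\cdot10^6(d+1))^{-1}$. If $K$ is braid positive, no $J_N$ vanishes for $0<|t|\le10^{-5}$.

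**Proof.** We may assume that $D$ has $c\ge1$ crossings. It has $n\le c+1\le2c$ circles.

The circles of $D^m$ are $m$ parallel copies of each circle of $D$. A chord joins either consecutive copies of one circle, or extreme copies of two adjacent circles. So $D^m$ is $A$-adequate, of valence at most $d+1$. If $D$ is a closed positive braid, so is $D^m$. Thus theorem 4.1 applies, in the stated disc, to the state sums $Z_m$ of all $D^m$.

From $\langle D^m\rangle=A^{m^2c}\delta^{mn}Z_m$ we get
$$\frac{J_N}{A^{N^2c}\delta^{Nn}}=Z_N+\sum_{1\le j\le N/2}(-1)^j\binom{N-j}{j}\,t^{j(N-j)c}\,\delta^{-2jn}\,Z_{N-2j}.$$
Here $|\delta|>1$, $j(N-j)\ge N/2$, and the binomial coefficients add up to at most $2^N$. By theorem 4.1, the modulus of the sum, divided by $|Z_N|$, is at most
$$2^N\,3^{Nn}\,|t|^{Nc/2}\le\bigl(18\sqrt{|t|}\bigr)^{Nc}<1.\qquad\Box$$

For general links, even alternating ones, approximating $|V(t)|$ within a constant factor is #P-hard at small positive rational $t$ [GGH]. For positive braids this changes. The argument follows the interpolation method of Barvinok [Ba], in the form of [PR, HPR].

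**Theorem 6.2.** Fix $d$ and $t\in\mathbb Q(i)$. There is a deterministic algorithm with the following property. Given $0<\varepsilon<1$ and an $A$-adequate diagram with $n$ circles, $c$ crossings and valence at most $d$, such that $|t|\le\rho/2$, it computes $F(t)$ with relative error at most $\varepsilon$. Its running time is polynomial in $n+c$ and $1/\varepsilon$.

By (2), this approximates $V(t)$ for $t\ne0$. In particular, it applies to positive braids on arbitrarily many strands when $|t|\le5\cdot10^{-6}$.

**Proof.** We have $\log F=-\sum_{j\ge1}\frac{t^j}{j}\sum_it_i^{-j}$, where the at most $n+c$ zeros $t_i$ satisfy $|t_i|>\rho$. Truncation after degree $M$ causes an error of at most $(n+c)2^{-M}$. So it suffices to compute $\log Z$ modulo $t^{M+1}$, for some $M=O(\log(2(n+c)/\varepsilon))$.

By Möbius inversion,
$$\log Z=\sum_U\kappa_U,\qquad\kappa_U=\sum_{S\subset U}(-1)^{|U\setminus S|}\log Z_S.$$
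Regard the $a_{U'}$ in (4) as indeterminates. Then $\kappa_U$ collects the monomials $a_{U_1}\cdots a_{U_r}$ of $\log Z$ with $\bigcup U_i=U$.

Such a monomial does not occur if the $U_i$ split into two non-empty families with disjoint unions, because $Z$ factors once the other indeterminates are set to zero. So in each non-zero monomial that occurs, $U$ is connected and $\sum(|U_i|-1)\ge|U|-1$. By lemma 4.1, $\kappa_U$ is divisible by $t^{|U|-1}$.

Thus only connected $U$ with $|U|\le M+1$ matter. There are at most $2n(4d)^M$ of them, and they can be listed as in the proof of theorem 4.1. Each has at most $2^{M+1}$ subsets $S$. Each $Z_S$ is computed exactly by the sweep in the proof of theorem 3.1, which involves at most $4^{M+1}$ matchings at a time. For fixed $d$, all these quantities are polynomial in $(n+c)/\varepsilon$. $\Box$

## 7. Questions on positive knots

**Question 7.1.** Are there only finitely many positive knots with a given span of $V$?

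By theorem 5.1, in an infinite family of span $s$ every positive diagram would contain a Seifert circle with at least $10^{-7}c(K)^{1/(2s)}$ neighbors. Example 4.1 shows that such circles can produce zeros near $0$, so a further idea is needed.

**Question 7.2.** Is $\operatorname{span}V_K\ge C\sqrt{c(K)}$ for all braid positive knots $K$ and some $C>0$?

The torus knots $T_{p,p+1}$ show that no faster growth is possible.

**Question 7.3.** What is the largest zero-free disc for closed positive braids? Is there an analogue of theorem 4.1 for the HOMFLY polynomial?

## References

[Ba] A. Barvinok, *Combinatorics and complexity of partition functions*, Springer, 2016.

[CK] A. Champanerkar and I. Kofman, *On the Mahler measure of Jones polynomials under twisting*, Algebr. Geom. Topol. 5 (2005), 1–22.

[DM] R. Díaz and P. M. G. Manchón, *Pretzel knots up to nine crossings*, arXiv:2011.09943.

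[Do] R. L. Dobrushin, *Estimates of semi-invariants for the Ising model at low temperatures*, Amer. Math. Soc. Transl. (2) 177 (1996), 59–81.

[GGH] A. Galanis, L. A. Goldberg and A. Herrera-Poyatos, *The complexity of approximating the complex-valued Potts model*, arXiv:2005.01076.

[GK] C. Gruber and H. Kunz, *General properties of polymer systems*, Comm. Math. Phys. 22 (1971), 133–161.

[HPR] T. Helmuth, W. Perkins and G. Regts, *Algorithmic Pirogov–Sinai theory*, Probab. Theory Related Fields 176 (2020), 851–895.

[JZDT] X. Jin, F. Zhang, F. Dong and E. G. Tay, *Zeros of the Jones polynomial are dense in the complex plane*, Electron. J. Combin. 17 (2010), R94.

[Jo] V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987), 335–388.

[Ka] L. H. Kauffman, *State models and the Jones polynomial*, Topology 26 (1987), 395–407.

[Kl] T. Kálmán, *Maximal Thurston–Bennequin number of +adequate links*, Proc. Amer. Math. Soc. 136 (2008), 2969–2977.

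[Li] W. B. R. Lickorish, *An introduction to knot theory*, Springer, 1997.

[LT] W. B. R. Lickorish and M. B. Thistlethwaite, *Some links with non-trivial polynomials and their crossing-numbers*, Comment. Math. Helv. 63 (1988), 527–539.

[Mu] K. Murasugi, *Jones polynomials and classical conjectures in knot theory*, Topology 26 (1987), 187–194.

[Oh] T. Ohtsuki (ed.), *Problems on invariants of knots and 3-manifolds*, Geom. Topol. Monogr. 4 (2002), 377–572.

[PR] V. Patel and G. Regts, *Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials*, SIAM J. Comput. 46 (2017), 1893–1919.

[So] A. D. Sokal, *Bounds on the complex zeros of (di)chromatic polynomials and Potts-model partition functions*, Combin. Probab. Comput. 10 (2001), 21–77.

[S1] A. Stoimenow, *Positive knots, closed braids and the Jones polynomial*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003), 237–285; arXiv:math/9805078.

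[S2] A. Stoimenow, *The Jones polynomial, genus and weak genus of a knot*, Ann. Fac. Sci. Toulouse (6) 8 (1999), 677–693.

[Th] M. B. Thistlethwaite, *A spanning tree expansion of the Jones polynomial*, Topology 26 (1987), 297–309.

[WW] F. Y. Wu and J. Wang, *Zeroes of the Jones polynomial*, arXiv:cond-mat/0105013.
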